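\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Yo}{Yo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\SpX}{\mathbf{Sp}\mathcal{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
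\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}

\title{Coarse homology theories and weak and straight finite decomposition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the motivic forget-control map is an equivalence for spaces with equivariant weak finite decomposition complexity. Under straight finite decomposition complexity it becomes an equivalence in every coarse homology theory with compactly generated target. Neither additivity nor transfers are assumed. An example of unbounded geometry shows that property~A is not sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group. We work with the category $G\BC$ of $G$-bornological coarse spaces and the universal equivariant coarse homology theory
\[\Yo^s\colon G\BC\to G\SpX\]
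of \cite{equiv}. The motivic forget-control map $\beta_X$ of a space $X$ is part of a fibre sequence
\[F(X)\to F^\infty(X)\xrightarrow{\beta_X}\Sigma F^0(X)\ ,\qquad F(X)\simeq\colim_U\Yo^s(\cO(P_U(X)))\ .\]
Here $U$ runs over the invariant entourages, $P_U(X)$ is the Rips complex, and $\cO$ is the cone. An equivariant coarse homology theory $E$ with values in a cocomplete stable $\infty$-category $\bC$ is regarded as a colimit-preserving functor on $G\SpX$.

Bunke, Engel, Kasprowski and Winges \cite[Thm.~1.1]{fdc} proved that $E(\beta_X)$ is an equivalence under five conditions: $E$ is weakly additive, $E$ has weak transfers, $\bC$ is compactly generated, $X$ has $G$-finite decomposition complexity ($G$-FDC), and the action is discontinuous. Our first result removes the first three conditions and weakens the other two.

\begin{theorem}\label{thm:A}
Assume:
\begin{enumerate}
\item $X$ has weak $G$-FDC (see Definition~\ref{def:weak}).
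\item $G$ acts weakly discontinuously on $X$ (see Definition~\ref{def:disc}).
\end{enumerate}
Then $\beta_X$ is an equivalence in $G\SpX$.
\end{theorem}

Hence $E(\beta_X)$ is an equivalence for every $E$. This includes coarse cohomology theories, whose target $\mathbf{Sp}^{op}$ is not compactly generated. If we keep the condition on $\bC$, then we can relax the geometric hypothesis further.

\begin{theorem}\label{thm:B}
Assume:
\begin{enumerate}
\item $\bC$ is compactly generated.
\item $X$ has straight $G$-FDC (see Definition~\ref{def:straight}).
\item $G$ acts weakly discontinuously on $X$.
\end{enumerate}
Then $E(\beta_X)$ is an equivalence.
\end{theorem}

In particular, Theorem~\ref{thm:B} applies to metric spaces with asymptotic property~C. The weak and the straight condition can often be checked without reference to the action.

\begin{kor}\label{kor:C}
Assume that the stabilizers of the coarse components of $X$ have uniformly bounded order. Then the action is weakly discontinuous, and in Theorems~\ref{thm:A} and~\ref{thm:B} it suffices that the underlying coarse space has weak, respectively straight, FDC.
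\end{kor}

This covers all actions of finite groups. It also covers $S_{min,min}\otimes G_{can,min}$ if $G$ has weak, respectively straight, FDC and the $G$-set $S$ has stabilizers of bounded order. Such spaces occur in the descent arguments of \cite{kas,inj}, which we do not repeat here.

Straight FDC implies Yu's property~A \cite{DZ}, so one may hope that property~A is enough. In the generality of the theorems above this is false.

\begin{theorem}\label{thm:D}
There are a uniformly discrete, locally finite metric space $X$ with property~A and a coarse homology theory $E$ with values in chain complexes such that $E(\beta_X)$ is not an equivalence.
\end{theorem}

We now describe the method. Theorems~\ref{thm:A} and~\ref{thm:B} follow from a comparison result, Theorem~\ref{thm:main}, which involves neither Rips complexes nor a condition on the action. Its proof has two ingredients. The first is that \emph{every} equivariant coarse homology theory has weak transfers for countable sets, and that these satisfy a shift relation (Theorem~\ref{thm:transfer}). The relation allows Eilenberg swindles and also shows that every such theory is strong. The second is a descent statement for covers whose scales tend to infinity (Proposition~\ref{prop:descent}). In \cite{fdc} a Mayer--Vietoris boundary class is first killed, at a scale depending on the decomposition, and the original class is lifted afterwards. We lift directly to a colimit attached to the cover. The next scale can then be chosen for countably many decompositions at once, which is what straight FDC requires.

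Finite decomposition complexity and its weak variant are due to Guentner, Tessera and Yu \cite{GTY}. They proved bounded isomorphism theorems under FDC and asked whether these extend to weak FDC. Theorem~\ref{thm:A} answers the corresponding question for all coarse homology theories; we do not discuss the translation to bounded surgery. Algebraic $K$-theory was treated under FDC by Ramras, Tessera and Yu \cite{RTY} and by Kasprowski \cite{kas}. Straight FDC was introduced by Dranishnikov and Zarichnyi \cite{DZ}. To our knowledge it is open whether the three conditions are equivalent, and whether FDC passes to finite quotients \cite{KNR}. For weakly finite asymptotic dimension and strong theories, the non-equivariant case of Theorem~\ref{thm:A} was proved by Bunke and Engel \cite{BE,ass}, following Wright \cite{wright}. Bunke \cite{bunke} gave a short argument without additivity for a homotopical version of finite asymptotic dimension, assuming strongness and weak transfers. The way we combine transfers with compactness in Section~\ref{sec:straight} comes from \cite{fdc} and \cite{bunke}.

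Two questions remain open here. We do not know whether $\beta_X$ itself is an equivalence under straight $G$-FDC. We also do not know whether property~A suffices for spaces of bounded geometry, as it does for topological $K$-theory \cite{yu00}. The space in Theorem~\ref{thm:D} has unbounded geometry, and we do not claim that the theory $E$ constructed there is additive.

\section{Equivariant coarse homology theories}

Throughout, $H\colon G\BC\to\bC$ is an equivariant coarse homology theory \cite[Def.~3.10]{equiv}. Thus $H$ is coarsely invariant, excisive for equivariant complementary pairs and $u$-continuous, and it vanishes on flasque spaces. We use three standard consequences. Close morphisms induce equivalent maps. A finite partition into coarsely disjoint invariant subsets induces a sum decomposition. If the coarse structure of $X$ is a directed union of $G$-coarse structures $\cC_i$, then $H(X)\simeq\colim_iH(X,\cC_i)$.

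A \emph{scale} is a symmetric invariant entourage containing the diagonal. Scales are cofinal among all entourages. For a set $\Lambda$ we abbreviate $\Lambda_{min,min}\otimes X$ to $\Lambda\otimes X$. We write $\IN_d$ for $\IN=\{0,1,\dots\}$ with its metric structures.

\subsection{Partial partitions}

Let $X$ be a $G$-bornological coarse space.

\begin{ddd}
A \emph{partial partition} of $X$ is an invariant, symmetric and transitive relation $Q\subseteq X\times X$. It is an equivalence relation on its \emph{support} $|Q|:=Q[X]$. We let $X(Q)$ be the set $|Q|$ with the induced bornology and the entourages $T\cap Q$, where $T$ is an entourage of $X$.
\end{ddd}

In the notation of \cite{fdc}, $X(Q)$ is the union $\coprod^{\mathrm{sub}}$ of the classes of $Q$. For an invariant subset $A$ we put $Q|_A:=Q\cap(A\times A)$. For an increasing sequence $\cY=(Y_N)$ of invariant subsets we put
\[H(X(Q),\cY):=\Cofib\big(\colim_NH(X(Q|_{Y_N}))\to H(X(Q))\big)\ .\]

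Let $Q\subseteq R$ be partial partitions.

\begin{lem}\label{lem:germ}
Assume that for every scale $T$ and all sufficiently large $N$ we have
\begin{equation}\label{eq:germ}
T\cap R\subseteq (Y_N\times Y_N)\cup Q|_{X\setminus Y_N}\ .
\end{equation}
Then $H(X(Q),\cY)\to H(X(R),\cY)$ is an equivalence.
\end{lem}
\begin{proof}
For $V$ in $\{Q,R\}$ let $\Gamma_V(T,N)$ be the cofibre of $H(|V|\cap Y_N)\to H(|V|)$, where both sets carry the coarse structure generated by the restriction of $T\cap V$. By $u$-continuity, $H(X(V),\cY)\simeq\colim_{T,N}\Gamma_V(T,N)$. The pairs $(T,N)$ satisfying \eqref{eq:germ} are cofinal. For such a pair, the parts of $|V|$ inside and outside $Y_N$ are coarsely disjoint. Hence $\Gamma_V(T,N)$ is the value of $H$ on the outer part, and this is the same space for $V=Q$ and $V=R$.
\end{proof}

\subsection{Existence of weak transfers}

We write $e_n\colon H(X)\to H(\IN\otimes X)$ for the map induced by the $n$th inclusion, $p_n$ for the $n$th projection, and $s$ for the endomorphism of $H(\IN\otimes X)$ induced by $n\mapsto n+1$.

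\begin{theorem}\label{thm:transfer}
There is a natural transformation $\tr\colon H\to H(\IN\otimes-)$ such that
\[(\id-s)\circ\tr\simeq e_0\ .\]
\end{theorem}
\begin{proof}
The functor $h\colon Z\mapsto H(Z\otimes-)$ is a non-equivariant coarse homology theory with values in $\mathrm{Fun}(G\BC,\bC)$. We must construct a map $h(*)\to h(\IN_{min,min})$.

Put $J_n:=\{n^2,\dots,(n+1)^2\}$. Let $A$ and $B$ be the subspaces of $\IN_d$ formed by the $J_n$ with even and with odd $n$, and let $D:=A\cap B=\{1,4,9,\dots\}$. Each of $A,B,D$ consists of finite blocks separated by gaps tending to infinity. Let $A',B',D'$ be the spaces associated to the partitions into these blocks. We claim that $h$ sends the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}D'&\to&A'\\ \downarrow&&\downarrow\\ B'&\to&\IN_d\end{array}
\end{equation}
to a pushout. Let $h^f(Z)$ be the colimit of $h$ over the finite subspaces of $Z$, and let $h^\infty(Z)$ be the cofibre of $h^f(Z)\to h(Z)$. It suffices to prove the claim for $h^f$ and $h^\infty$.

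By coarse invariance, $h^f$ sends \eqref{eq:square} to the tensor product of $h(*)$ with the square of the sets of coarse components. This is a pushout, because the homotopy pushout of $\pi_0(B')\leftarrow\pi_0(D')\to\pi_0(A')$ is a ray. For $h^\infty$ we may remove the primes by Lemma~\ref{lem:germ}. On the resulting square, $h$ gives a pushout since $(A,B)$ is coarsely excisive, and $h^f$ is constant. This proves the claim.

Let $J:=A'\sqcup B'$ be the disjoint union of the $J_n$. Define $u,v\colon\IN_{min,min}\to J$ by sending $n$ to the point $(n+1)^2$ of $J_n$ and of $J_{n+1}$, respectively. Since $\IN_d$ is flasque, the Mayer--Vietoris map $h(D')\to h(J)$ is an equivalence. Under $D'\cong\IN_{min,min}$ it agrees with $h(u)-h(v)$, up to a sign on the summand given by the odd numbers. So $h(u)-h(v)$ is an equivalence, and we set
\[\tr:=(h(u)-h(v))^{-1}\circ h(u)\circ e_0\ .\]
Let $c\colon J\to\IN_{min,min}$ collapse $J_n$ to $n$. Then $cu$ is the identity and $cv$ is the shift. Therefore $(\id-s)\circ\tr\simeq h(c)\circ(h(u)-h(v))\circ\tr\simeq e_0$.
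\end{proof}

A space $X$ is \emph{weakly flasque} if it has an endomorphism $f$ such that $\Yo^s(f)\simeq\id$, the iterates of $f$ are uniformly controlled, and every bounded set is missed by $f^n(X)$ for large $n$. A theory is \emph{strong} if it annihilates such spaces \cite[Def.~4.19]{equiv}.

\begin{kor}\label{kor:transfer}\mbox{}
\begin{enumerate}
\item\label{it:swindle} If a morphism $\ell\colon H(\IN\otimes X)\to C$ satisfies $\ell\circ s\simeq\ell$, then $\ell\circ e_0\simeq0$.
\item\label{it:tr} For every countable set $\Lambda$ there is a natural map $H(X)\to H(\Lambda\otimes X)$ whose components are all equivalent to the identity. In particular, $H$ has weak transfers for $\Lambda$ in the sense of \cite{fdc}.
\item $H$ is strong.
\end{enumerate}
\end{kor}
\begin{proof}
First, $\ell e_0\simeq\ell(\id-s)\tr\simeq0$. Next, $p_0s\simeq0$ and $p_{n+1}s\simeq p_n$, so $p_n\tr\simeq\id$ for all $n$ by induction. Embed $\Lambda$ in $\IN$ and project. To obtain weak transfers, compose with the morphism from $\Lambda\otimes X$ to the free union. Finally, if $f$ implements weak flasqueness, then $\phi(n,x):=f^n(x)$ is a morphism $\IN\otimes X\to X$. We have $H(\phi)s\simeq H(f)H(\phi)\simeq H(\phi)$, and so $\id\simeq H(\phi)e_0\simeq0$.
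\end{proof}

\subsection{The fibre of the forget-control map}

We recall the constructions entering $F$. Let $Z$ be a $G$-uniform bornological coarse space. The cone $\cO(Z)$ has the underlying bornological space of $[0,\infty)\otimes Z$. An entourage $V$ of this product is an entourage of the cone if, for every uniform entourage $W$ of the product, there is $N$ with $V\subseteq([0,N]\times Z)^2\cup W$. The functor $\Yo^s\circ\cO$ is homotopy invariant \cite[Cor.~9.38]{equiv}.

The Rips complex $P_U(X)$ consists of the probability measures with finite $U$-bounded support. Its simplices are identified with spherical simplices by $\mu\mapsto\sqrt\mu$, and it carries the path quasi-metric. The uniform structure is that of the $\ell^1$-metric. Indeed, $\|\mu-\nu\|_1$ is at most twice the path distance. Conversely, if it is small, then the normalization of $\min(\mu,\nu)$ is close to both measures and shares a simplex with each. The coarse structure is generated by $\hat U$, where
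\[\hat T:=\{(\mu,\nu)\mid\supp\mu\times\supp\nu\subseteq T\}\ .\]
This follows by cutting paths into pieces of $\ell^1$-diameter less than $2$, whose endpoints have intersecting supports.

Let $\tilde P_U(X)$ be $P_U(X)$ with the coarse structure generated by $\hat T$ for all scales $T$. By $u$-continuity and cofinality,
\begin{equation}\label{eq:F}
F(X)\simeq\colim_U\Yo^s(\cO(\tilde P_U(X)))\ .
\end{equation}
This model sends subspaces of $X$ to subspaces of the cone.

The next statement is known non-equivariantly after applying a strong theory \cite{ass}.

\begin{prop}\label{prop:F}
The functor $F$ is an equivariant coarse homology theory.
\end{prop}
\begin{proof}
It is $u$-continuous because $P_U(X)$ depends only on $U$ and the bornology. The projection $\{0,1\}_{max,max}\otimes X\to X$ induces homotopy equivalences $P_{\{0,1\}^2\times U}(\{0,1\}\times X)\to P_U(X)$, by a linear homotopy. This gives coarse invariance.

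Let $(Z,(Y_i))$ be an equivariant complementary pair on $X$. For fixed $U$ and large $i$, every $U$-bounded set lies in $Z$ or in $Y_i$. Hence the cones over $\tilde P_U(Z)$ and the $\tilde P_U(Y_i)$ form a complementary pair on $\cO(\tilde P_U(X))$, with intersections $\cO(\tilde P_U(Z\cap Y_i))$. Excision now follows from \eqref{eq:F}.

We have natural isomorphisms $\cO(P_{\diag\times U}(\IN\otimes X))\cong\IN\otimes\cO(P_U(X))$. So the transfer for $\Yo^s$ induces a map $\tr\colon F(X)\to F(\IN\otimes X)$ with $(\id-s)\tr\simeq e_0$. If $f$ implements flasqueness of $X$, then $F(f)\simeq\id$ by coarse invariance. The proof of the last part of Corollary~\ref{kor:transfer} then shows that $F(X)\simeq0$.
\end{proof}

A space is \emph{semi-bounded} if the relation of lying in the same coarse component is an entourage.

\begin{ddd}\label{def:disc}
The action on $X$ is \emph{weakly discontinuous} if every orbit $Kx$ of a subgroup $K$ of $G$, such that $Kx\times Kx$ is an entourage, is finite.
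\end{ddd}

The action is discontinuous in the sense of \cite{fdc} if $Gx\cap T[y]$ is finite for all $x,y$ and $T$. This implies weak discontinuity. The following argument is taken from \cite[Sec.~3.7]{fdc}.

\begin{lem}\label{lem:base}
If $X$ is semi-bounded and the action is weakly discontinuous, then $F(X)\simeq0$.
\end{lem}
\begin{proof}
Let $R$ be the largest entourage, so that $F(X)\simeq\Yo^s(\cO(P_R(X)))$. Give $\pi_0(X)$ the discrete coarse and uniform structures, and call a subset bounded if its preimage in $X$ is bounded. The stabilizer of a component has finite orbits in that component. Normalized counting measures on such orbits define an equivariant section of $P_R(X)\to\pi_0(X)$. It is a homotopy inverse by a linear homotopy. Finally, $\cO(\pi_0(X))$ is flasque by $(t,c)\mapsto(\sqrt{t^2+1},c)$.
\end{proof}

\section{Finite decomposition complexity}

\subsection{Weak and straight finite decomposition complexity}

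Let $X$ be a $G$-coarse space and $R$ a partial partition. We call $R$ \emph{semi-bounded} if $X(R)$ is. Equivalently, there is a scale $B$, called a \emph{bound}, with $T\cap R\subseteq B$ for all scales $T$.

\begin{ddd}
A \emph{$(k,T)$-decomposition} of $R$ is a tuple $(R_1,\dots,R_k)$ of partial partitions contained in $R$ whose supports cover $|R|$ and which satisfy
\[T\cap R\cap(|R_l|\times|R_l|)\subseteq R_l\qquad\text{for all }l\ .\]
\end{ddd}

Thus distinct classes of $R_l$ lying in the same class of $R$ are $T$-disjoint. Let $\cD(X)$ be the smallest set of partial partitions which contains the semi-bounded ones and obeys the following rule: if there is $k$ such that $R$ has, for every scale $T$, a $(k,T)$-decomposition with members in $\cD(X)$, then $R$ belongs to $\cD(X)$.

\begin{ddd}\label{def:weak}
$X$ has \emph{weak $G$-FDC} if $X\times X$ belongs to $\cD(X)$.
\end{ddd}

A \emph{decomposition tree} of type $(k;T_1,\dots,T_n)$ is a family of partial partitions $R_w$, indexed by the words of length at most $n$ in $\{1,\dots,k\}$, such that:
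\begin{enumerate}
\item $R_\emptyset=X\times X$.
\item If $w$ has length $j<n$, then $(R_{w1},\dots,R_{wk})$ is a $(k,T_{j+1})$-decomposition of $R_w$.
\item If $w$ has length $n$, then $R_w$ is semi-bounded.
\end{enumerate}

\begin{ddd}\label{def:straight}
$X$ has \emph{straight $G$-FDC} if there is $k$ such that for every sequence of scales $T_1,T_2,\dots$ there is a decomposition tree of type $(k;T_1,\dots,T_n)$ for some $n$.
\end{ddd}

For the trivial group we omit $G$ from the terminology. Metric spaces with weak FDC \cite{GTY} or straight FDC \cite{DZ} satisfy the corresponding definition.

\begin{rem}
We have the implications
\[G\text{-FDC}\ \Longrightarrow\ \text{weak }G\text{-FDC}\ \Longrightarrow\ \text{straight }G\text{-FDC}\ .\]
The definition of $G$-FDC in \cite{fdc} is the case $k=2$ of Definition~\ref{def:weak} with an additional niceness condition on the decompositions. Indeed, a $(T\cap R)$-disjoint family $(U_i)$ in $X(R)$ corresponds to the partial partition $R\cap\bigcup_iU_i\times U_i$. The second implication follows by induction over $\cD(X)$, compare \cite{RR}. One chooses a $(k,T)$-decomposition with $T$ containing the next $k$ scales of the sequence and splits off its members one at a time. Short branches are padded by the decompositions $(R,\emptyset)$.
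\end{rem}

\subsection{The comparison theorem}

An object $C$ of $\bC$ is a \emph{phantom object} if every morphism from a compact object to $C$ is zero. Phantom objects are closed under filtered colimits, and they vanish if $\bC$ is compactly generated.

Let $X$ be a $G$-bornological coarse space.

\begin{theorem}\label{thm:main}
Assume that $H(Y)\simeq0$ for every semi-bounded space $Y$ which admits an injective morphism to $X$.
\begin{enumerate}
\item\label{it:weak} If $X$ has weak $G$-FDC, then $H(X)\simeq0$.
\item\label{it:straight} If $X$ has straight $G$-FDC, then $H(X)$ is a phantom object.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Weak discontinuity passes from $X$ to every space with an injective morphism to $X$. By Proposition~\ref{prop:F} and Lemma~\ref{lem:base}, Theorem~\ref{thm:main} applies to $H=F$ and to $H=E\circ F$.
\end{proof}

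\begin{rem}
Since $E$ is arbitrary, Theorem~\ref{thm:B} extends to every $\bC$ with a conservative colimit-preserving functor to a compactly generated stable $\infty$-category. This includes the compactly assembled ones.
\end{rem}

\subsection{Structure of the proof}

We first reduce to countably many scales and replace decompositions by covers with large overlaps. In Section~\ref{sec:descent} we prove descent for such covers at infinity. Section~\ref{sec:closed} combines this with an Eilenberg swindle to prove part~\ref{it:weak} of Theorem~\ref{thm:main}. Section~\ref{sec:straight} iterates it to prove part~\ref{it:straight}.

\begin{lem}\label{lem:countable}
If $X$ has weak (straight) $G$-FDC, then its coarse structure is a directed union of $G$-coarse structures which have a countable cofinal subset and weak (straight) $G$-FDC.
\end{lem}
\begin{proof}
Let $\Phi$ assign a finite set of scales to every finite, possibly empty, sequence of scales. Call a non-empty countable set $\cS$ of scales \emph{$\Phi$-closed} if it is closed under $\Phi$ and under $(S,T)\mapsto(S\cup T)^2$. Every countable set of scales lies in such a set, and $\cS$ is cofinal in the coarse structure $\cC_\cS$ it generates. So it suffices to find $\Phi$ such that $(X,\cC_\cS)$ has the required property for all $\Phi$-closed $\cS$. Note that a partial partition with a bound in $\cS$ is semi-bounded for $\cC_\cS$.

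In the straight case, let $\Phi(T_1,\dots,T_n)$ consist of a common bound for the leaves of one tree of type $(k;T_1,\dots,T_n)$. Let it be empty if there is no such tree.

In the weak case we show by induction that for every $R$ in $\cD(X)$ there is $\Phi$ with $R\in\cD(X,\cC_\cS)$ for all $\Phi$-closed $\cS$. If $R$ has the bound $B$, take $\Phi\equiv\{B\}$. Suppose that $R$ has $(k,T)$-decompositions whose members have functions $\Phi_{T,l}$. Put $\Phi(\emptyset):=\emptyset$ and
\[\Phi(T,T_2,\dots,T_n):=\bigcup_l\Phi_{T,l}(T_2,\dots,T_n)\ .\]
A $\Phi$-closed set $\cS$ is $\Phi_{T,l}$-closed for all $T$ in $\cS$ and all $l$. Hence $R\in\cD(X,\cC_\cS)$.
\end{proof}

The hypothesis of Theorem~\ref{thm:main} passes to these smaller coarse structures. By $u$-continuity we may therefore assume in its proof that $X$ has a cofinal sequence of scales $T_0\subseteq T_1\subseteq\cdots$.

\begin{ddd}
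A \emph{$T$-cover} of a partial partition $Q$ is a tuple $(Q_1,\dots,Q_k)$ of partial partitions contained in $Q$ such that for every $x$ in $|Q|$ there is $l$ with $(T\cap Q)[x]\subseteq Q_l[x]$.
\end{ddd}

For a scale $S$ we write $Q\prec_SR$ if there is an equivariant map $\phi$ from the classes of $Q$ to the classes of $R$ such that $C\subseteq S[\phi(C)]$ for all classes $C$.

\begin{lem}\label{lem:thick}
Assume $Q\prec_SR$.
\begin{enumerate}
\item Every partial partition $Q'\subseteq Q$ satisfies $Q'\prec_SR$.
\item If $R$ is semi-bounded, then so is $Q$.
\item Let $T$ be a scale and $S':=(S\cup T)^2$. For every $(k,S'^2)$-decomposition $(R_l)$ of $R$ there is a $T$-cover $(Q_l)$ of $Q$ with $Q_l\prec_{S'}R_l$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is clear. If $B$ is a bound for $R$, then $SBS$ is a bound for $Q$.

For the third assertion, consider the non-empty sets $C\cap S'[D]$, where $C$ is a class of $Q$ and $D$ is a class of $R_l$ contained in $\phi(C)$. They are pairwise disjoint, because the classes $D$ inside $\phi(C)$ are $S'^2$-disjoint. They are permuted by $G$, so they are the classes of a partial partition $Q_l\prec_{S'}R_l$. A point $x$ of $C$ lies in $S[D]$ for some $l$ and some such $D$. Then $T[x]\cap C\subseteq C\cap S'[D]$.
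\end{proof}

We define \emph{cover trees} in the same way as decomposition trees, with $T_{j+1}$-covers by $k$ members in place of $(k,T_{j+1})$-decompositions.

\begin{kor}\label{kor:trees}
If $X$ has straight $G$-FDC, then there is $k$ such that for every sequence of scales $U_1,U_2,\dots$ there is a cover tree of type $(k;U_1,\dots,U_n)$ for some $n$.
\end{kor}
\begin{proof}
Put $S_0:=\diag$ and $S_j:=(S_{j-1}\cup U_j)^2$. Choose a decomposition tree $(R_w)$ of type $(k;S_1^2,\dots,S_n^2)$. Lemma~\ref{lem:thick} inductively gives a cover tree $(Q_w)$ with $Q_w\prec_{S_j}R_w$ for words of length $j$.
\end{proof}

\subsection{Descent at infinity}\label{sec:descent}

Let $\Lambda$ be a set and $Z:=\Lambda\otimes X$. We regard a family $Q=(Q_\lambda)_{\lambda\in\Lambda}$ of partial partitions of $X$ as a partial partition of $Z$, and scales of $X$ as scales of $Z$. A \emph{sieve} is a non-empty downward closed subset of the poset of these families. Given subsets $A_0\supseteq A_1\supseteq\cdots$ of $\Lambda$, we put $Y_N:=(\Lambda\setminus A_N)\times X$ and
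\[H^\infty(Q):=H(Z(Q),\cY)\ .\]

Let $R,R_1,\dots,R_k$ be such families, $\fS$ a sieve, and $(T_\lambda)_{\lambda\in\Lambda}$ a family of scales.

\begin{prop}\label{prop:descent}
Assume:
\begin{enumerate}
\item For every $\lambda$, the tuple $(R_{1,\lambda},\dots,R_{k,\lambda})$ is a $T_\lambda$-cover of $R_\lambda$.
\item For every scale $T$ there is $N$ such that $T\subseteq T_\lambda$ for all $\lambda$ in $A_N$.
\item $R_1,\dots,R_k$ belong to $\fS$.
\end{enumerate}
Then for every $Q\subseteq R$ the following map is an equivalence:
\[\colim_{V\in\fS,\ V\subseteq Q}H^\infty(V)\to H^\infty(Q)\ .\]
\end{prop}
\begin{proof}
The map $V\mapsto V\cap Q$ is right adjoint to the inclusion of the index poset into $\fS$, and hence cofinal. So the cofibre of our map is
\[c(Q):=\Cofib\big(\colim_{V\in\fS}H^\infty(V\cap Q)\to H^\infty(Q)\big)\ .\]
This is functorial in $Q$. It vanishes if $Q\in\fS$, since the original index poset then has a largest element. Define invariant subsets of $Z$ by
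\[C_l:=\{(\lambda,x)\in|R|\mid(T_\lambda\cap R_\lambda)[x]\subseteq R_{l,\lambda}[x]\}\ ,\qquad C_l^S:=(S\cap R)[C_l]\ ,\]
where $S$ is a scale. The sets $C_1,\dots,C_k$ cover $|R|$.

We first show that $c(Q)\simeq0$ if $|Q|\subseteq C_l^S$. Let $Q'\subseteq Q$ and let $T$ be a scale. Take $N$ so large that $TS\subseteq T_\lambda$ for $\lambda$ in $A_N$. Given such a $\lambda$ and $(x,y)$ in $T\cap Q'_\lambda$, choose $(\lambda,z)$ in $C_l$ with $(y,z)\in S\cap R_\lambda$. Both $x$ and $y$ lie in $(T_\lambda\cap R_\lambda)[z]$, so $(x,y)\in R_{l,\lambda}$. By Lemma~\ref{lem:germ}, the map $H^\infty(Q'\cap R_l)\to H^\infty(Q')$ is an equivalence. As this holds for all $Q'\subseteq Q$, we get $c(Q)\simeq c(Q\cap R_l)\simeq0$.

Now let $Q\subseteq R$ be arbitrary. For every $V\subseteq R$, the pair $(Z\setminus C_l,(C_l^S)_S)$ restricts to an equivariant complementary pair on $Z(V)$. Excision gives a pushout
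\[\begin{array}{ccc}
\colim_Sc(Q|_{C_l^S\setminus C_l})&\to&c(Q|_{Z\setminus C_l})\\
\downarrow&&\downarrow\\
\colim_Sc(Q|_{C_l^S})&\to&c(Q)\ .
\end{array}\]
The left column vanishes by the previous paragraph, so $c(Q)\simeq c(Q|_{Z\setminus C_l})$. Removing $C_1,\dots,C_k$ in turn yields $c(Q)\simeq c(\emptyset)\simeq0$.
\end{proof}

\subsection{Vanishing is closed under weak decomposition}\label{sec:closed}

Call a partial partition $V$ of $X$ \emph{$H$-vanishing} if $H(X(V'))\simeq0$ for all partial partitions $V'\subseteq V$. Recall that $(T_n)$ is an increasing cofinal sequence of scales.

Let $Q$ be a partial partition of $X$.

\begin{prop}\label{prop:swindle}
Assume that there is $k$ such that $Q$ has, for every $n$, a $T_n$-cover by $k$ members which are $H$-vanishing. Then $H(X(Q))\simeq0$.
\end{prop}
\begin{proof}
We use Section~\ref{sec:descent} with $\Lambda:=\IN$ and $A_N:=\{n\mid n\ge N\}$. Let $R$ be the constant family with value $Q$, so that $Z(R)=\IN\otimes X(Q)$. Let $\fS$ be the sieve of all sequences of $H$-vanishing partial partitions contained in $Q$. Put
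\[M:=\colim_{V\in\fS}H(Z(V))\ ,\qquad C:=\Cofib\big(M\to H(Z(R))\big)\ .\]
For $V$ in $\fS$ we have $H(Z(V|_{Y_N}))\simeq\bigoplus_{n<N}H(X(V_n))\simeq0$, and hence $H(Z(V))\simeq H^\infty(V)$. By Proposition~\ref{prop:descent}, the composition $M\to H(Z(R))\to H^\infty(R)$ is an equivalence. Its second map has fibre $\bigoplus_nH(X(Q))$. Consequently the composition
\[\bigoplus_{n\in\IN}H(X(Q))\xrightarrow{\iota}H(Z(R))\xrightarrow{\pi}C\]
is an equivalence as well.

The sieve $\fS$ is preserved by the shift $(V_0,V_1,\dots)\mapsto(\emptyset,V_0,V_1,\dots)$. So $s$ induces an endomorphism of $C$, and both $\iota$ and $\pi$ commute with the shifts. Let $\nabla\colon\bigoplus_nH(X(Q))\to H(X(Q))$ be the fold map, and put $\ell:=\nabla\circ(\pi\iota)^{-1}\circ\pi$. Then $\ell\circ s\simeq\ell$ and $\ell\circ e_0\simeq\id$. By Corollary~\ref{kor:transfer}.\ref{it:swindle}, the identity of $H(X(Q))$ is zero.
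\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{it:weak}]
Call $R$ \emph{good} if $H(X(Q))\simeq0$ whenever $Q\prec_SR$ for some scale $S$. By Lemma~\ref{lem:thick}, all such $Q$ are then $H$-vanishing, and semi-bounded partial partitions are good.

Suppose that $R$ has $(k,T)$-decompositions with good members for all $T$, and let $Q\prec_SR$. Lemma~\ref{lem:thick} provides $T_n$-covers of $Q$ by $k$ members which are $H$-vanishing. So $R$ is good by Proposition~\ref{prop:swindle}. Therefore every element of $\cD(X)$ is good, and in particular $H(X)\simeq0$.
\end{proof}

\subsection{Straight decompositions}\label{sec:straight}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{it:straight}]
Fix $k$ as in Corollary~\ref{kor:trees}. Let $\Lambda$ be the countable set of finite sequences $\lambda=(\lambda_1,\dots,\lambda_m)$ in $\IN$ for which there is a cover tree of type $(k;T_{\lambda_1},\dots,T_{\lambda_m})$. Choose one such tree $(R_{w,\lambda})_w$ for each $\lambda$. For a word $w$ of length greater than $m$, put $R_{w,\lambda}:=R_{w',\lambda}$, where $w'$ is the initial segment of length $m$. We obtain families $R_w:=(R_{w,\lambda})_{\lambda\in\Lambda}$ on $Z=\Lambda\otimes X$. Let $\fS_n$ be the sieve generated by the $R_w$ with $w$ of length $n$. Then $\fS_0\supseteq\fS_1\supseteq\cdots$.

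For a subset $A$ of $\Lambda$ define
\[M_n(A):=\colim_{V\in\fS_n}\Cofib\big(H(Z(V|_{(\Lambda\setminus A)\times X}))\to H(Z(V))\big)\ .\]
By excision the cofibre is $H(Z(V|_{A\times X}))$. In particular, $M_0(A)\simeq H(A\otimes X)$. We have compatible maps $M_{n+1}(A)\to M_n(A)$ and projections $M_n(A)\to M_n(A')$ for $A'\subseteq A$. For a finite sequence $\tau$, let $\Lambda_\tau$ be the set of elements of $\Lambda$ which begin with $\tau$.

Let $K$ be compact and $f\colon K\to H(X)$ a morphism. We construct integers $r_1,r_2,\dots$ and morphisms $f_n\colon K\to M_n(\Lambda_{(r_1,\dots,r_n)})$ such that, for every $\lambda$ in $\Lambda_{(r_1,\dots,r_n)}$, the image of $f_n$ in $M_0(\{\lambda\})\simeq H(X)$ is equivalent to $f$. Corollary~\ref{kor:transfer}.\ref{it:tr} provides $f_0$.

Given $f_n$, put
\[A_N:=\bigcup_{r\ge N}\Lambda_{(r_1,\dots,r_n,r)}\ .\]
Let $T_\lambda:=T_{\lambda_{n+1}}$ if $\lambda$ has length greater than $n$, and $T_\lambda:=\diag$ otherwise. For every word $w$ of length $n$, Proposition~\ref{prop:descent} applies to $R_w$, the families $R_{w1},\dots,R_{wk}$, and the sieve $\fS_{n+1}$. It says that $H^\infty|_{\fS_n}$ is the left Kan extension of $H^\infty|_{\fS_{n+1}}$. The two functors therefore have the same colimit. In other words,
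\[\colim_NM_{n+1}(A_N)\to\colim_NM_n(A_N)\]
is an equivalence. As $K$ is compact, there is $N$ such that the projection of $f_n$ to $M_n(A_N)$ lifts to $M_{n+1}(A_N)$. Put $r_{n+1}:=N$, and let $f_{n+1}$ be the projection of this lift to the subset $\Lambda_{(r_1,\dots,r_{n+1})}$ of $A_N$.

By Corollary~\ref{kor:trees}, some initial segment $\tau=(r_1,\dots,r_n)$ belongs to $\Lambda$, and hence to $\Lambda_\tau$. So $f$ factors through
\[M_n(\{\tau\})\simeq\colim_{V\in\fS_n}H(X(V_\tau))\ .\]
Every $V_\tau$ is contained in a leaf of the tree chosen for $\tau$, and is therefore semi-bounded. Thus $M_n(\{\tau\})\simeq0$ and $f\simeq0$.
\end{proof}

\subsection{Finite stabilizers}

The following is an equivariant form of the finite quotient permanence of weak FDC observed in \cite{KNR}. Let $X$ be a $G$-coarse space.

\begin{prop}\label{prop:finite}
Assume:
\begin{enumerate}
\item The stabilizer of every coarse component has order at most $m$.
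\item The underlying coarse space has weak (straight) FDC.
\end{enumerate}
Then $X$ has weak (straight) $G$-FDC.
\end{prop}
\begin{proof}
Let $R$ be a partial partition for the trivial group. Let $Q$ be an invariant partial partition each of whose classes lies in a coarse component. Write $Q\lhd_SR$ if every orbit of classes of $Q$ contains a class $C$ with $C\times C\prec_SR$ non-equivariantly. If $R$ has the bound $B$, then $Q$ has the bound $SBS$, since scales are invariant.

Let $Q\lhd_SR$, let $T$ be a scale, and put $S':=(S\cup T^{km})^2$. We claim that every $(k,S'^2)$-decomposition $(R_l)$ of $R$ yields an invariant $(k^2m,T)$-decomposition $(Q_{r,l})$ of $Q$ with $Q_{r,l}\lhd_{S'}R_l$.

Choose a class $C$ as above in each orbit. Its stabilizer $K$ has order at most $m$. Lemma~\ref{lem:thick} for the trivial group gives a $T^{km}$-cover $(V_l)$ of $C\times C$ with $V_l\prec_{S'}R_l$. For $x$ in $C$, let $\sigma_r(x)$ be the set of those $K$-translates of classes of $V_1,\dots,V_k$ which contain $T^r[x]\cap C$. Then
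\[\sigma_0(x)\supseteq\dots\supseteq\sigma_{km}(x)\neq\emptyset\ ,\qquad\#\sigma_0(x)\le km\ .\]
So $x$ lies in a set $C_{r,\sigma}:=\{y\in C\mid\sigma_r(y)=\sigma_{r+1}(y)=\sigma\}$ with $r<km$ and $\sigma\ne\emptyset$. If $x,y\in C$ and $(x,y)\in T$, then $\sigma_{r+1}(x)\subseteq\sigma_r(y)$ and $\sigma_{r+1}(y)\subseteq\sigma_r(x)$. Hence for fixed $r$ the sets $C_{r,\sigma}$ are $T$-disjoint, and they are permuted by $K$. Let the classes of $Q_{r,l}$ be the $G$-translates of the non-empty sets $C_{r,\sigma}$ for which $\sigma$ contains a translate of a class of $V_l$. Since $C_{r,\sigma}$ lies in every element of $\sigma$, this proves the claim.

The partition $Q_0$ into coarse components satisfies $Q_0\lhd_{\diag}X\times X$. It is also a $(1,T)$-decomposition of $X\times X$ for every $T$. In the weak case, induction and the claim show that $Q\in\cD(X)$ whenever $Q\lhd_SR$ with $R$ in the non-equivariant version of $\cD(X)$. In the straight case we iterate the claim, starting from $Q_0$, as in the proof of Corollary~\ref{kor:trees}.
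\end{proof}

\begin{proof}[Proof of Corollary~\ref{kor:C}]
A subgroup with an orbit as in Definition~\ref{def:disc} stabilizes a coarse component, and is therefore finite. The remaining assertion is Proposition~\ref{prop:finite}.
\end{proof}

\section{Property A}

In this section $G$ is trivial, and we prove Theorem~\ref{thm:D}. As in Yu's example of spheres \cite{yu98}, the obstruction comes from cycles of growing dimension. Here the metrics are distorted so that property~A holds, and the homology theory is built to detect these cycles.

\subsection{The space}

For $n\ge2$ let $X_n:=(\IZ/n^n\IZ)^n$, and let $\delta$ be the quotient of the $\ell^\infty$-metric. We give $X_n$ the metric $d:=\lceil\log_n(1+\delta)\rceil$. Thus $d\le j$ if and only if $\delta<n^j$, and $X_n$ has $d$-diameter at most $n$. Let $X$ be the disjoint union of the $X_n$, where points of $X_m$ and $X_n$ have distance $m+n$ for $m\neq n$. This metric space is uniformly discrete and locally finite.

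\begin{lem}
The space $X$ has property~A.
\end{lem}
\begin{proof}
Given $j\ge2$ and $\epsilon>0$, we need non-empty finite sets $A_x$, contained in balls of a fixed radius about $x$, with $\#(A_x\setminus A_y)\le\epsilon\,\#A_x$ whenever $d(x,y)\le j$. Choose $p>j+1$ with $2^{j+1-p}\le\epsilon$.

For $x$ in $X_n$ with $n\le j$, put $A_x:=X_2\cup\dots\cup X_j$. For $n>j$, let $A_x$ be the $\delta$-ball of radius $n^p$ about $x$. It lies in the $d$-ball of radius $p+1$. It is either all of $X_n$ or a product of $n$ intervals with $2n^p+1$ points each. If $d(x,y)\le j$, then $y\in X_n$, and each interval moves by less than $n^j$. So $\#(A_x\setminus A_y)\le n^{j+1-p}\,\#A_x\le\epsilon\,\#A_x$.
\end{proof}

The standard triangulation of the torus $(\mathbb R/n^n\IZ)^n$ has vertex set $X_n$ and simplices of $\delta$-diameter at most $1$. Let $z_n$ be its fundamental cycle.

\begin{lem}\label{lem:torus}
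The cycle $z_n$ does not bound a simplicial chain on $X_n$ whose simplices have $\delta$-diameter less than $n^n/3$.
\end{lem}
\begin{proof}
Such a simplex lifts isometrically to $\IZ^n$, uniquely up to deck transformations. Affine extension therefore maps the complex of these simplices to the torus, and it sends $z_n$ to the fundamental class.
\end{proof}

\subsection{The homology theory}

For a bornological coarse space $Y$, let $C_U(Y)$ be the complex of oriented integral simplicial chains on $P_U(Y)$ which are locally finite, meaning that each bounded subset of $Y$ meets only finitely many of their simplices. Put $C(Y):=\colim_UC_U(Y)$. For a sequence $(K_n)_{n\ge2}$ of complexes define
\[\Pi(K_n):=\prod_nK_n[-n]\Big/\bigoplus_nK_n[-n]\ .\]
An element of degree $q$ is a sequence with $n$th term in degree $n+q$, taken up to finitely many terms. The functor $\Pi$ is exact. We regard all complexes as objects of the derived $\infty$-category of $\IZ$ and write $\pi_q$ for their homology.

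\begin{ddd}
A space $Z$ is \emph{$k$-thin} if for every scale $T$ it has a colouring with $k$ colours whose monochromatic $T$-connected subsets have uniformly bounded cardinality.
\end{ddd}

Bounding cardinalities instead of diameters makes this condition stable under shrinking the coarse structure, compare \cite{BST}. It also passes to subspaces and to $\{0,1\}_{max,max}\otimes Z$. If $Z$ is $k$-thin, then $\IN_d\otimes Z$ is $2k$-thin, by colouring long intervals alternately.

\begin{lem}\label{lem:thin}
If $Z$ is $k$-thin, then $\pi_qC(Z)=0$ for $q\ge k$.
\end{lem}
\begin{proof}
Consider a $q$-cycle in $C_T(Z)$ and a colouring for $T$. Collapse each maximal monochromatic $T$-connected subset to one of its points. This map is close to the identity, so it acts trivially on homology. It sends every $T$-bounded simplex to a set of at most $k$ points, so it kills the cycle.
\end{proof}

Let $\cA$ be the following essentially small category. An object is a countable bornological coarse space $Z$ with a partition $(Z_n)_{n\ge2}$ into unions of coarse components, such that all $Z_n$ are $k$-thin for some common $k$. Morphisms are required to preserve the index $n$. Put
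\[h(Z):=\colim_U\Pi(C_U(Z_n))\ ,\qquad E(Y):=\colim_{(Z\to Y)\in\cA/Y}h(Z)\ .\]
Thus $E$ is the left Kan extension of $h$ along the forgetful functor $\cA\to\BC$.

\begin{prop}
The functor $E$ is a coarse homology theory.
\end{prop}
\begin{proof}
Let $Y'\to Y$ be the inclusion of a subspace, the identity from a smaller coarse structure, or the projection from $\{0,1\}_{max,max}\otimes Y$. Then $Z\mapsto Z\times_YY'$ is a functor $\cA/Y\to\cA/Y'$. It is a right adjoint and hence cofinal. So, naturally in $Y'$,
\[E(Y')\simeq\colim_{Z\in\cA/Y}h(Z\times_YY')\ .\]
This reduces excision, $u$-continuity and coarse invariance to the same properties of $h$.

For a complementary pair $(A,(Y_i))$ on $Z$, fixed $U$ and large $i$, the Mayer--Vietoris sequences of the complexes $C_U$ for $Z_n=(A\cap Z_n)\cup(Y_i\cap Z_n)$ are exact for all $n$ simultaneously. This gives excision. The functor $h$ is $u$-continuous by definition. Close maps induce chain homotopic maps after an enlargement of $U$ which is independent of $n$. This gives coarse invariance.

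Next, $h(\IN_d\otimes Z)\simeq0$. Indeed, for the shift $s$ of $\IN_d$, the sum $\Theta:=\sum_{m\ge0}s^m_*$ is an endomorphism of this complex. It satisfies $\Theta=\id+s_*\Theta$, and $s_*$ acts trivially on homology.

Finally, let $f$ implement flasqueness of $Y$. Sending $g\colon Z\to Y$ to the morphism $\IN_d\otimes Z\to Y$, $(m,z)\mapsto f^m(g(z))$, defines an endofunctor $L$ of $\cA/Y$. The inclusion at $m=0$ is a natural transformation $\id\to L$. So the identity of $E(Y)$ factors through $\colim(h\circ L)\simeq0$.
\end{proof}

We compare $E$ with the functors
\[E_0(Y):=\colim_U\Pi(C_U(Y))\ ,\qquad E_1(Y):=\Pi(C(Y))\ .\]
The inclusions $Z_n\to Z$ induce a natural transformation $E\to E_0$, and there is an evident one $E_0\to E_1$.

\begin{lem}\label{lem:null}
The composition $E\to E_0\to E_1$ is the zero transformation.
\end{lem}
\begin{proof}
It is adjoint to a transformation $h\to E_1|_\cA$. The latter factors through the functor $Z\mapsto\Pi(C(Z_n))$, which vanishes by Lemma~\ref{lem:thin}.
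\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

Let $X':=X(Q)$, where $Q$ is the partition into the sets $X_n$. The theory $E\circ F$ vanishes on finite spaces by Lemma~\ref{lem:base}. Lemma~\ref{lem:germ} with $Y_N=X_2\cup\dots\cup X_N$ therefore gives $E(F(X'))\simeq E(F(X))$. Suppose, for a contradiction, that this object vanishes.

The space $X'$ belongs to $\cA$, since finite spaces are $1$-thin. The sequence $(z_n)$ defines a class in $\pi_0h(X')$, and hence a class $z$ in $\pi_0E(X')$. We regard $X'$ as the subspace of Dirac measures at height $0$ in $W:=\cO(\tilde P_U(X'))$. By \eqref{eq:F}, we can choose $U$ so that $z$ vanishes in $\pi_0E(W)$. Then $z$ is the boundary of a class $y$ in $\pi_1\Cofib(E(X')\to E(W))$.

The image of $y$ under $E\to E_0$ is represented by $(n+1)$-chains $a_n$ in $C_V(W)$, for a single scale $V$. After adding chains on $X'$ and enlarging $V$, we may assume $\partial a_n=z_n$ for large $n$. By Lemma~\ref{lem:null}, the image of $y$ under $E\to E_1$ vanishes. So for large $n$ we can write
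\[a_n=\partial b_n+u_n\ ,\qquad b_n\in C(W)\ ,\quad u_n\in C(X')\ .\]
We restrict these three chains to the coarse component $W_n=[0,\infty)\times P_U(X_n)$. Then $u_n$ is a finite chain.

Choose a map $\rho\colon W\to X'$ with $\rho(t,\mu)\in\supp\mu$. Call a simplex in $W_n$ \emph{small} if its image under $\rho$ has $\delta$-diameter less than $n^n/3$. The map $\rho$ is controlled, and $d\le j$ means $\delta<n^j$. Hence, for large $n$, all simplices of $a_n$ are small, and so are all simplices with $U^2$-bounded image. Fix such an $n$.

By the definition of the cone there is $N$ with the following property: in every simplex of $b_n$ not contained in $[0,N]\times P_U(X_n)$, any two measures have $\ell^1$-distance less than $2$. Their supports then intersect, so the image of the simplex is $U^2$-bounded and the simplex is small. The set $[0,N]\times P_U(X_n)$ is bounded. Therefore $b_n=b'+b''$, where $b'$ is finite and $b''$ consists of small simplices. The chain
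\[a_n-\partial b''=\partial b'+u_n\]
is finite, consists of small simplices, and has boundary $z_n$. Its image under $\rho$ contradicts Lemma~\ref{lem:torus}. Hence $E(F(X))\not\simeq0$, and $E(\beta_X)$ is not an equivalence. \qed

\end{document}
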